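# Self-Adjoint Extensions of Unbounded \*-Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Naimark, every symmetric operator has a self-adjoint extension in a larger Hilbert space. We prove the corresponding statement for \*-representations, with self-adjointness understood in the sense of Powers. It holds for polynomial algebras, for the canonical commutation relations, and for the enveloping algebra of every real Lie algebra of at most countable dimension. No positivity condition is imposed on the representation. The extension can be chosen to preserve separability and irreducibility. Consequently every representation of these algebras on a separable space is contained in a direct integral of irreducible self-adjoint representations. A hermitian element is positive in all irreducible self-adjoint representations if and only if it is a sum of squares. We also give a finitely generated \*-algebra for which the extension theorem fails.

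**AMS subject classification:** 47L60, 46K10, 47A20, 44A60

## 1. Introduction

A \*-representation by unbounded operators is called self-adjoint if its domain is the intersection of the domains of the adjoints of all its operators. Powers [Po1] introduced this condition to obtain a usable theory of commutants and reducing subspaces. For one symmetric operator self-adjointness can always be achieved by enlarging the Hilbert space [Na]. This paper is concerned with the question whether the same is true for representations. The generators cannot be treated one at a time, because their extensions must satisfy the relations of the algebra on a common invariant domain.

The best known self-adjoint representations are the integrable ones, which consist of the smooth vectors of a unitary group representation. Extensions of this kind are understood. Powers [Po2] characterized integrability by a complete positivity condition, and the same condition decides the existence of an integrable extension (see [Sc2, Chapter 11]). This condition is a real restriction. Positive functionals violating it were found for the canonical commutation relations by Woronowicz [Wo], and for polynomials in two variables by Berg, Christensen and Jensen [BCJ] and by Schmüdgen [Sc1]. On the other hand, there are many self-adjoint representations which are not integrable [Po1, Sc2], the first of them modelled on an example of Nelson [Ne]. So the failure of positivity does not answer our question.

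Borchers and Yngvason [BY] used extensions to larger spaces for another purpose. Under nuclearity assumptions they obtained decompositions into representations with trivial weak commutant. Triviality of the weak commutant, however, does not imply self-adjointness. We know of no earlier answer to the extension question, even for two commuting generators or for one canonical pair.

Our main result (Theorem 3) is a positive answer for the class of algebras described in Section 2. This class contains the polynomial, Weyl and enveloping algebras. Moreover, the extension can be chosen so that its commutant embeds into the weak commutant of the given representation. In Section 4 we deduce a decomposition theorem whose components are both irreducible and self-adjoint, and we determine which inequalities hold in all such representations. Section 5 shows that some hypothesis on the algebra is needed.

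The plan of the proof is taken from the theory of bounded operators. Following Agler [Ag], Dritschel and McCullough [DM] obtained maximal dilations by transfinite iteration. Arveson [Ar] obtained irreducible ones by disintegration, and Davidson and Kennedy [DK] did so by making extremal choices at every step. These arguments use norm bounds which are absent here. We replace them by two facts. First, every vector in the adjoint domain can be lifted to the domain of an extension, if the lift is allowed to have large enough moments. Second, a suitable linear functional on the noncompact set of all lifts has compact sublevel sets.

Throughout, algebras are complex and unital, and scalar products are linear in the second argument. A *representation* $\pi$ of a \*-algebra $A$ is a unital homomorphism into the linear maps of a dense subspace $D(\pi)$ of a Hilbert space $H(\pi)$ into itself, such that $\langle\psi,\pi(a)\chi\rangle=\langle\pi(a^*)\psi,\chi\rangle$. An *extension* $\rho\supset\pi$ may act on a larger space. That is, $H(\pi)$ is a closed subspace of $H(\rho)$, $D(\pi)\subset D(\rho)$, and $\rho(a)$ agrees with $\pi(a)$ on $D(\pi)$.

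## 2. Ample algebras

The only property of the algebra which we need is a large supply of positive functionals.

**1 Definition.** A \*-algebra $A$ of at most countable dimension is called **ample** if for every positive semidefinite sesquilinear form $b$ on $A$ there is a linear functional $f$ on $A$ with
$$f(a^*a)\ge b(a,a)\qquad\text{for all }a\in A. \tag{1}$$

The following criterion uses the familiar method of choosing the moments of highest degree very large. The method goes back to Boas [Bo]. For its use in algebras of the present kind, and for statement (2), see [Sc2, Chapter 11]. We include the short proof. A *sum of squares* is a finite sum $\sum_i x_i^*x_i$.

**2 Proposition.** *Let $A$ be the union of finite dimensional \*-invariant subspaces $A_0\subset A_1\subset\cdots$, with $1\in A_0$ and $A_mA_n\subset A_{m+n}$. Put $A_n=0$ for $n<0$. Suppose that, for all $n$ and all finite families $x_i\in A_n$,*
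$$\sum_i x_i^*x_i\in A_{2n-1}\quad\Longrightarrow\quad x_i\in A_{n-1}\ \text{ for all }i. \tag{2}$$
*Then*

1. *$A$ is ample.*
2. *If $x=x^*$ is not a sum of squares, there is a positive functional $f$ with $f(x)<0$.*

**Proof:** Let $V_n$ be a complement of $A_{n-1}$ in $A_n$, equipped with some norm. The elements $v^*v$, with $v$ in the unit sphere of $V_n$, form a compact set in the hermitian part of $A_{2n}/A_{2n-1}$. By (2) its convex hull does not contain $0$. Hence there is a hermitian functional $\lambda_n$ on $A_{2n}$ which vanishes on $A_{2n-1}$ and satisfies $\lambda_n(v^*v)>0$ for $0\ne v\in V_n$.

Let $b$ be a positive semidefinite form. Suppose that $g$ is a hermitian functional on $A_{2n-2}$ such that $g(a^*c)-b(a,c)$ is positive definite on $A_{n-1}$. Take any hermitian extension $g'$ to $A_{2n}$, and consider the form
$$(g'+t\lambda_n)(a^*c)-b(a,c)$$
on $A_n=A_{n-1}\oplus V_n$. Its block on $A_{n-1}$ is positive definite. The parameter $t$ occurs only in the block on $V_n$, where it multiplies a positive definite form. So the whole form is positive definite for large $t$. By induction $g$ extends to a functional $f$ on $A$ with $f(a^*a)>b(a,a)$ for all $a\neq0$. Starting at $n=0$ we obtain the first statement.

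For the second, choose $n$ with $x\in A_{2n}$, and a functional $f_0$ with $f_0(a^*a)>0$ for $a\ne0$. Let $e_i$ be a basis of $A_n$, and let $\Sigma_n$ be the cone of elements $\sum G_{ij}e_i^*e_j$ with $G$ a positive semidefinite matrix. There is $\delta>0$ such that $f_0$ is at least $\delta\operatorname{tr}G$ on any such element. Hence $\Sigma_n$ is closed. Since $x\notin\Sigma_n$, there is a hermitian functional $g$ on $A_{2n}$ with $g\ge0$ on $\Sigma_n$ and $g(x)<0$. After adding a small multiple of $f_0$, we may assume that $g(a^*c)$ is positive definite on $A_n$. The preceding paragraph, with $b=0$, extends $g$ to a positive functional on $A$. ∎

Condition (2) refers only to the associated graded algebra. It holds whenever that algebra is a commutative polynomial algebra in hermitian variables, as one sees by evaluating at real points. This gives the following examples.

*Enveloping algebras.* Let $\mathfrak g$ be a real Lie algebra spanned by $X_1,X_2,\ldots$, and let $A$ be the enveloping algebra of its complexification, with $X^*=-X$ for $X\in\mathfrak g$. Let $\mathfrak g_k$ be the span of the iterated brackets of $X_{n_1},\ldots,X_{n_l}$, $l\ge1$, with $n_1+\cdots+n_l<k$. These spaces are finite dimensional, and $[\mathfrak g_j,\mathfrak g_k]\subset\mathfrak g_{j+k-1}$. Let $A_n$ be spanned by $1$ and the products $Y_1\cdots Y_l$ with $Y_i\in\mathfrak g_{k_i}$ and $\sum k_i\le n$. By the Poincaré–Birkhoff–Witt theorem the graded algebra is a polynomial algebra of the required kind. Abelian $\mathfrak g$ gives the polynomial algebras themselves.

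*Canonical commutation relations.* For at most countably many canonical pairs, give $p_k$ and $q_k$ the degree $k$. Again the graded algebra is a polynomial algebra.

Commutativity of the graded algebra is not necessary. In the free algebra on hermitian generators $x_k$ of degree $k$, let $w$ be a word of degree $n$, and let $y\in A_n$. The coefficient of $w^*w$ in $y^*y$ is the squared modulus of the coefficient of $w$ in $y$, and (2) follows. Likewise, for the relation $aa^*-qa^*a=1$ and $y=\sum_{i+j\le n}c_{ij}a^{*i}a^j$, the coefficient of $a^{*n}a^n$ in $y^*y$ is $\sum_{i+j=n}q^{i^2}|c_{ij}|^2$. So this algebra is ample for $q>0$.

## 3. The extension theorem

We first recall some notions from [Po1]. For a representation $\pi$ put
$$D^*(\pi)=\bigcap_{a\in A}D\bigl(\pi(a)^*\bigr).$$
For $\xi\in D^*(\pi)$ define $\pi^*(a)\xi$ by
$$\langle\pi^*(a)\xi,\psi\rangle=\langle\xi,\pi(a^*)\psi\rangle\qquad(\psi\in D(\pi)). \tag{3}$$
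It is immediate from (3) that $\pi^*$ is an algebra homomorphism into the linear maps of $D^*(\pi)$, and that it extends $\pi$. The representation $\pi$ is *self-adjoint* if $D^*(\pi)=D(\pi)$.

In general $\pi^*$ does not respect the involution. We call $\zeta\in D^*(\pi)$ *defective* if
$$\langle\zeta,\pi^*(a)\xi\rangle\ne\langle\pi^*(a^*)\zeta,\xi\rangle \tag{4}$$
for some $a\in A$ and $\xi\in D^*(\pi)$. If there are no defective vectors, then $\pi^*$ is a representation. It is then self-adjoint, because $D^*(\pi^*)\subset D^*(\pi)=D(\pi^*)$.

Let $\rho\supset\pi$, and let $P$ be the projection onto $H(\pi)$. Then (3) gives
$$P\,D^*(\rho)\subset D^*(\pi),\qquad \pi^*(a)P\eta=P\rho^*(a)\eta\quad(\eta\in D^*(\rho)). \tag{5}$$

The *weak commutant* $\pi'$ consists of the bounded operators $C$ with
$$\langle\psi,C\pi(a)\chi\rangle=\langle\pi(a^*)\psi,C\chi\rangle\qquad(a\in A,\ \psi,\chi\in D(\pi)).$$
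It is a \*-invariant linear space. We call $\pi$ *irreducible* if $\pi'$ consists of the scalars. The compression $C\mapsto PCP$ maps $\rho'$ into $\pi'$, and we call the extension $\rho\supset\pi$ *tight* if this map is injective.

A tight extension of a tight extension is tight. The union of a chain of tight extensions of $\pi$, acting in the completion of the union of the domains, is also tight. Indeed, an element of its weak commutant whose compression to $H(\pi)$ vanishes has vanishing compression to every member of the chain.

**3 Theorem.** *Let $A$ be ample, and let $\pi$ be any representation of $A$. Then $\pi$ has a tight self-adjoint extension $\rho$. For every such extension:*

1. *If $\pi$ is irreducible, so is $\rho$.*
2. *If $H(\pi)$ is separable, so is $H(\rho)$.*

The proof rests on a description of the extensions generated by one additional vector. We fix a basis $a_1=1,a_2,\ldots$ of $A$ consisting of hermitian elements. Let $K(\pi)$ be the set of pairs $(\xi,f)$, with $\xi\in D^*(\pi)$ and $f$ a linear functional on $A$, such that
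$$f(a^*a)\ge\|\pi^*(a)\xi\|^2\qquad\text{for all }a\in A. \tag{6}$$
This is a convex set. If $A$ is ample, every $\xi\in D^*(\pi)$ occurs in some pair.

**4 Lemma.** *Let $(\xi,f)\in K(\pi)$.*

1. *There are an extension $\rho\supset\pi$ and a vector $\eta\in D(\rho)$ with $P\eta=\xi$, $\langle\eta,\rho(a)\eta\rangle=f(a)$, and $D(\rho)=D(\pi)+\rho(A)\eta$.*
2. *If $(\xi,f)$ is an extreme point of $K(\pi)$, this extension is tight.*

**Proof:** (1) On $D(\pi)\oplus A$ consider the form
$$\bigl[(\psi,a),(\chi,c)\bigr]=\langle\psi,\chi\rangle+\langle\psi,\pi^*(c)\xi\rangle+\langle\pi^*(a)\xi,\chi\rangle+f(a^*c).$$
On the diagonal it equals
$$\|\psi+\pi^*(a)\xi\|^2+f(a^*a)-\|\pi^*(a)\xi\|^2,$$
which is nonnegative by (6). Let $x\in A$ act by $(\psi,a)\mapsto(\pi(x)\psi,xa)$. By (3), the actions of $x$ and $x^*$ are adjoint with respect to the form. So the null space is invariant, and the quotient carries a representation $\rho$ containing $\pi$. The class $\eta$ of $(0,1)$ has the stated properties.

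(2) Let $C\in\rho'$ with $PCP=0$. We may assume that $C=C^*$ and $\|C\|\le1$. Put $T_\pm=1\pm C$, and
$$\xi_\pm=PT_\pm\eta,\qquad f_\pm(a)=\langle\eta,T_\pm\rho(a)\eta\rangle .$$
Since $T_\pm\in\rho'$, we have $\xi_\pm\in D^*(\pi)$ and $\pi^*(a)\xi_\pm=PT_\pm\rho(a)\eta$. Moreover, $T_\pm\ge0$ and $\|PT_\pm^{1/2}\|^2=\|PT_\pm P\|\le1$. Therefore
$$\|\pi^*(a)\xi_\pm\|^2\le\langle\rho(a)\eta,T_\pm\rho(a)\eta\rangle=f_\pm(a^*a).$$
Thus $(\xi_\pm,f_\pm)\in K(\pi)$, and the midpoint of these two pairs is $(\xi,f)$. By extremality both are equal to $(\xi,f)$. This means that $PC\rho(a)\eta=0$ and $\langle\rho(c)\eta,C\rho(a)\eta\rangle=0$ for all $a,c\in A$. Together with $PCP=0$, it shows that the form of $C$ vanishes on $D(\rho)$. Hence $C=0$. ∎

Next we show that any given defective vector can be removed by a tight extension.

**5 Lemma.** *Let $A$ be ample, and let $\zeta\in D^*(\pi)$ be defective. Then there is a tight extension $\rho\supset\pi$ for which the following statement is false:*
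$$\zeta\in D^*(\rho),\quad\text{and}\quad\rho^*(c)\zeta=\pi^*(c)\zeta\ \text{ for all }c\in A. \tag{7}$$

**Proof:** By (4) there are $a\in A$ and $\xi_0\in D^*(\pi)$ such that the linear functional
$$\beta(\xi)=\langle\zeta,\pi^*(a)\xi\rangle-\langle\pi^*(a^*)\zeta,\xi\rangle$$
has $\beta(\xi_0)=1$. Choose $f_0$ with $(\xi_0,f_0)\in K(\pi)$, and numbers $\varepsilon_k>0$ with $\sum_k\varepsilon_kf_0(a_k^2)<1$. On $K(\pi)$ put
$$w(f)=\sum_k\varepsilon_kf(a_k^2),\qquad L(\xi,f)=w(f)-\operatorname{Re}\beta(\xi),$$
with the value $+\infty$ allowed. Then $L$ is affine, and $L(\xi_0,f_0)<0$.

Give the space of pairs $(\xi,f)$ the locally convex topology in which convergence means weak convergence of each $\pi^*(c)\xi$ and convergence of each $f(c)$. Then $\beta$ is continuous, and $L$ is lower semicontinuous on $K(\pi)$. We claim that $K_0=\{L\le0\}$ is compact.

By (6) we have
$$\|\pi^*(a_k)\xi\|^2\le f(a_k^2)\le w(f)/\varepsilon_k. \tag{8}$$
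Since $1$ and $a$ are finite combinations of the $a_k$, there is a constant $M$ with $|\beta(\xi)|\le M\,w(f)^{1/2}$. Hence $w(f)\le M^2$ on $K_0$. By (8) and the inequality $|f(a_k)|^2\le f(1)f(a_k^2)$, the map
$$(\xi,f)\mapsto\bigl(\pi^*(a_k)\xi,\ f(a_k)\bigr)_{k\ge1}$$
embeds $K_0$ into a product of weakly compact balls and compact discs. The image is closed. Indeed, the equations (3) pass to weak limits, and the inequalities (6) and $L\le0$ do so by lower semicontinuity. This proves the claim.

Consequently $L$ attains its minimum, which is negative. The set of minimizers is a compact face of $K(\pi)$. By the Krein–Milman theorem it contains an extreme point $(\xi,f)$ of $K(\pi)$. Since $w(f)\ge0$, we have $\beta(\xi)\ne0$.

Let $\rho$ and $\eta$ be given by Lemma 4, so that $\rho$ is tight. If (7) were true, then (5) would give
$$\langle\zeta,\pi^*(a)\xi\rangle=\langle\zeta,\rho(a)\eta\rangle=\langle\pi^*(a^*)\zeta,\eta\rangle=\langle\pi^*(a^*)\zeta,\xi\rangle .$$
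This contradicts $\beta(\xi)\neq0$. ∎

An application of Lemma 5 may create new defective vectors. It therefore has to be repeated until no new vectors can appear in the completion.

**Proof of Theorem 3:** We construct a chain of tight extensions $\pi_\alpha$ of $\pi_0=\pi$, indexed by the countable ordinals. At limit ordinals we take unions.

To pass from $\pi_\alpha$ to $\pi_{\alpha+1}$, well-order the vectors of $H(\pi_\alpha)$ and consider them in turn, again taking unions at limits. Let $\sigma$ be the representation which has been reached at the turn of $\zeta$. If $\zeta$ lies in $D^*(\sigma)$ and is defective for $\sigma$, replace $\sigma$ by the extension of Lemma 5. Otherwise leave it unchanged. Let $\pi_{\alpha+1}$ be the union of the resulting chain.

Let $\tau$ be the union of all $\pi_\alpha$. It is a tight extension of $\pi$. A countable set of countable ordinals has a countable upper bound. Hence $\bigcup_\alpha H(\pi_\alpha)$ is already complete, and every countable subset of $H(\tau)$ lies in one $H(\pi_\alpha)$.

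Suppose that $\zeta$ is defective for $\tau$, with $\xi$ as in (4). Choose $\alpha$ such that $H(\pi_\alpha)$ contains all the vectors $\tau^*(a_k)\zeta$ and $\tau^*(a_k)\xi$. By (5), for every representation $\sigma$ between $\pi_\alpha$ and $\tau$ we have $\zeta,\xi\in D^*(\sigma)$ and
$$\sigma^*(c)\zeta=\tau^*(c)\zeta,\qquad\sigma^*(c)\xi=\tau^*(c)\xi\qquad(c\in A). \tag{9}$$
So $\zeta$ was defective when its turn came in the construction of $\pi_{\alpha+1}$, and Lemma 5 was applied to it. But (9) holds both before and after that step, which implies (7). This is a contradiction.

Hence $\tau$ has no defective vectors, and $\rho=\tau^*$ is a self-adjoint extension of $\pi$. It is tight because $\rho'\subset\tau'$.

Now let $\rho$ be any tight extension. For (1), let $C\in\rho'$. Then $PCP=zP$ for a scalar $z$, and tightness gives $C=z$.

For (2), let $E_k$ be the projection of $H(\rho)\oplus H(\rho)$ onto the closure of the graph of $\rho(a_k)$. Regard it as a $2\times2$ matrix of bounded operators. The entries of all the $E_k$ form a countable \*-invariant set. The smallest closed subspace which contains $H(\pi)$ and is invariant under this set is therefore separable. Its projection $F$ commutes with all the entries, so $F\oplus F$ preserves each closed graph. Hence $F\in\rho'$. Since $P(1-F)P=0$, we get $F=1$. ∎

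Lemma 4 also identifies self-adjointness with the analogue of maximality in dilation theory.

**6 Corollary.** *For a representation $\pi$ of an ample algebra the following are equivalent:*

1. *$\pi^*$ is a self-adjoint representation.*
2. *For every extension $\rho\supset\pi$, the projection $P$ onto $H(\pi)$ belongs to $\rho'$.*

**Proof:** By (5), the condition $P\in\rho'$ says that
$$\langle P\eta,\pi^*(a)P\chi\rangle=\langle\pi^*(a^*)P\eta,P\chi\rangle\qquad(\eta,\chi\in D(\rho)).$$
So (1) implies (2). Conversely, by Lemma 4 every $\xi\in D^*(\pi)$ is of the form $P\eta$ in some extension. Then (2) gives $\langle\xi,\pi^*(a)\xi\rangle=\langle\pi^*(a^*)\xi,\xi\rangle$. By polarization there are no defective vectors. ∎

## 4. Irreducible self-adjoint representations

A state is pure if and only if its GNS representation has trivial weak commutant [Po1]. Thus Theorem 3 has the following immediate consequence.

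**7 Corollary.** *Every state of an ample algebra has the form $a\mapsto\langle\Omega,\rho(a)\Omega\rangle$, with $\rho$ a self-adjoint representation on a separable space and $\Omega\in D(\rho)$. For a pure state, $\rho$ can be chosen irreducible.*

In particular, a multisequence $(s_m)_{m\in\mathbb N^d}$ is positive semidefinite if and only if $s_m=\langle\Omega,\rho(x^m)\Omega\rangle$ for a self-adjoint representation $\rho$ of $\mathbb C[x_1,\ldots,x_d]$. For $d=1$ this is a form of Hamburger's theorem. In this form the theorem holds for all $d$, although for $d\ge2$ there need not be a representing measure [BCJ, Sc1].

To treat general representations we show that self-adjointness is preserved under disintegration. We use three standard facts, for direct integrals of separable Hilbert spaces over a standard probability space.

- **(a)** If a countable \*-invariant set of bounded operators is decomposed with respect to a maximal abelian subalgebra of its commutant, then almost all fibres are irreducible [Dix, 8.5].
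- **(b)** If the graph projection of a closed densely defined symmetric operator $S$ is decomposable, then almost all its fibres are graph projections of closed densely defined symmetric operators $S(\lambda)$. Moreover, $S=\int^\oplus S(\lambda)$ and $S^*=\int^\oplus S(\lambda)^*$ [Nu].
- **(c)** A Borel subset of a product of two standard Borel spaces has universally measurable projection, and admits a universally measurable section over that projection [Ke, 18.1 and 21.10].

**8 Theorem.** *Let $A$ have at most countable dimension, and let $\rho$ be a self-adjoint representation on a separable space. Then there are a decomposition $H(\rho)=\int^\oplus H_\lambda\,d\mu(\lambda)$ and irreducible self-adjoint representations $\rho_\lambda$ on $H_\lambda$ such that, for every $\psi\in D(\rho)$ and $a\in A$,*
$$\psi(\lambda)\in D(\rho_\lambda),\qquad(\rho(a)\psi)(\lambda)=\rho_\lambda(a)\psi(\lambda)\quad\text{almost everywhere.} \tag{10}$$
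*If $A$ is ample, every representation on a separable space has an extension of this form.*

**Proof:** The last statement follows from the first and Theorem 3.

Let $a_k$ be a hermitian basis as before. Let $S_k$ be the closure of $\rho(a_k)$, and $E_k$ its graph projection. Self-adjointness means that
$$D(\rho)=\bigcap_kD(S_k^*). \tag{11}$$
Apply (a) to the entries of the $E_k$, and (b) to each $S_k$. We choose Borel versions of the fields $E_k(\lambda)$. After splitting the base into countably many parts, we may assume that $H_\lambda$ does not depend on $\lambda$.

Call a linear map $\theta:A\to H_\lambda$ *admissible at* $\lambda$ if
$$\theta(c)\in D(S_k(\lambda)^*),\qquad S_k(\lambda)^*\theta(c)=\theta(a_kc)$$
for all $k$ and all $c\in A$. It suffices to require this for $c$ in the basis. An admissible map is determined by $\theta(1)$. If $\theta$ is admissible, so is $c\mapsto\theta(ca)$. Hence the vectors $\theta(1)$ form a linear space $D_\lambda$, and
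$$\rho_\lambda(a)\theta(1)=\theta(a)$$
defines a homomorphism of $A$ into the linear maps of $D_\lambda$. For $\psi\in D(\rho)$, the map given by $\theta(a_j)=(\rho(a_j)\psi)(\lambda)$ is admissible for almost all $\lambda$. This proves (10).

We claim that $D_\lambda\subset D(S_k(\lambda))$ for all $k$ and almost all $\lambda$. Fix $k$, and identify $\theta$ with the sequence $(\theta(a_j))_j$. Consider the pairs $(\lambda,\theta)$ such that $\theta$ is admissible at $\lambda$ and $(\theta(1),\theta(a_k))$ is not in the graph of $S_k(\lambda)$. They form a Borel set. Suppose that its projection has positive measure $m$, and let $\theta_\lambda$ be a measurable section, as in (c).

For each $j$ remove a set of measure less than $2^{-j-1}m$, outside which $\|\theta_\lambda(a_j)\|$ is bounded. There remains a set $Y$ of positive measure on which each of these functions is bounded. Put $\xi(\lambda)=\theta_\lambda(1)$ on $Y$, and $\xi(\lambda)=0$ elsewhere. By (b), $\xi$ belongs to every $D(S_j^*)$. By (11) it belongs to $D(\rho)\subset D(S_k)$. Thus $\theta_\lambda(1)\in D(S_k(\lambda))$ almost everywhere on $Y$, contrary to the choice of $\theta_\lambda$. The claim follows, and so $\rho_\lambda(a_k)\subset S_k(\lambda)$ almost everywhere.

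Next choose a sequence $\psi_n\in D(\rho)$ such that, for every $k$, the pairs $(\psi_n,S_k\psi_n)$ are dense in the graph of $S_k$. For almost all $\lambda$ their values at $\lambda$ are total in the graph of $S_k(\lambda)$. By (10) and the claim, the closure of $\rho_\lambda(a_k)$ is therefore exactly $S_k(\lambda)$. In particular, $D_\lambda$ is dense and $\rho_\lambda$ is a representation.

For such $\lambda$, let $\xi\in D^*(\rho_\lambda)$. Since $\rho_\lambda(a_k)^*=S_k(\lambda)^*$, the map $c\mapsto\rho_\lambda^*(c)\xi$ is admissible. Hence $\xi\in D_\lambda$, and $\rho_\lambda$ is self-adjoint.

Finally, let $C\in\rho_\lambda'$. Then $C$ and $C^*$ map $D_\lambda$ into $D^*(\rho_\lambda)=D_\lambda$, and commute there with all $\rho_\lambda(a)$. So $C\oplus C$ commutes with every $E_k(\lambda)$. By (a), $C$ is a scalar. ∎

We can now say precisely which inequalities are implied by self-adjointness.

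**9 Corollary.** *Let $A$ satisfy the hypotheses of Proposition 2, and let $x=x^*\in A$. Then $x$ is a sum of squares if and only if $\langle\psi,\rho(x)\psi\rangle\ge0$ for every irreducible self-adjoint representation $\rho$ and every $\psi\in D(\rho)$.*

**Proof:** A sum of squares is positive in every representation. If $x$ is not a sum of squares, Proposition 2 gives a positive functional $f$ with $f(x)<0$. Apply Theorem 8 to its GNS representation, with cyclic vector $\Omega$. Then
$$0>f(x)=\int\langle\Omega(\lambda),\rho_\lambda(x)\Omega(\lambda)\rangle\,d\mu(\lambda),$$
so the integrand is negative for some $\lambda$. ∎

For example, let $N$ be the number operator of one canonical pair. The element $(N-1)(N-2)$ is positive in the Schrödinger representation, but it is not a sum of squares [FS]. Hence it has a negative expectation value in some irreducible self-adjoint representation of the canonical commutation relations.

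## 5. The half line

Position and momentum on $C_c^\infty(0,\infty)$ have an obvious self-adjoint extension, obtained by adding the negative half line. We now adjoin operators which force the position to be nonnegative in every representation, but which are smooth at the end point. This leaves no room for a self-adjoint extension.

On $C_c^\infty(0,\infty)\subset L^2(0,\infty)$ let $q$ be multiplication by $x$, and let
$$p=-i\frac{d}{dx},\qquad r=(1+q)^{1/2},\qquad(v\psi)(x)=\sqrt2\,\psi(2x).$$

**10 Proposition.** *Let $A$ be the \*-algebra generated by $q,p,r,r^{-1}$ and $v$, and let $\pi$ be its defining representation. Then $\pi$ has no self-adjoint extension in any Hilbert space.*

**Proof:** Let $\rho\supset\pi$, and let $\eta\in D(\rho)$. In $A$ we have
$$1+2^nq=(rv^{-n})^*(rv^{-n})$$
for all $n$. Hence $\rho(q)\ge0$. For $u=r^{-2}=(1+q)^{-1}$ it follows that $\rho(u)$ is a contraction. The relation $pu^n-u^np=in\,u^{n+1}$, with $n=2m-1$, now gives
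$$(2m-1)\|\rho(u^m)\eta\|^2\le2\|\rho(p)\eta\|\,\|\rho(u^{2m-1})\eta\|\le2\|\rho(p)\eta\|\,\|\rho(u^m)\eta\|.$$
Thus
$$\|\rho(u^m)\eta\|\le\frac{2\|\rho(p)\eta\|}{2m-1}. \tag{12}$$

Put $\varphi=P\eta$. By (5), $\varphi\in D^*(\pi)$, so all the distributions $x^k\varphi^{(l)}$ belong to $L^2(0,\infty)$. Hence $\varphi$ is smooth on $[0,\infty)$, and decreases rapidly together with all its derivatives. From (5) and (12) we obtain
$$|\varphi(0)|^2=\lim_{m\to\infty}(2m-1)\int_0^\infty\frac{|\varphi(x)|^2}{(1+x)^{2m}}\,dx=\lim_{m\to\infty}(2m-1)\|P\rho(u^m)\eta\|^2=0.$$
Applying this to the vectors $\rho(p)^l\eta$, we see that all derivatives of $\varphi$ vanish at $0$.

Every $a\in A$ is a finite sum of terms $g(q)p^lv^j$, where $g$ is a polynomial in $x$ and the functions $(1+2^nx)^{\pm1/2}$, $n\in\mathbb Z$. These coefficients are smooth on $[0,\infty)$, and their derivatives are polynomially bounded. Therefore $\zeta(x)=e^{-x}$ belongs to $D^*(\pi)$, and integration by parts against $\varphi$ produces no boundary terms:
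$$\langle\zeta,\rho(a)\eta\rangle=\langle\zeta,\pi^*(a)\varphi\rangle=\langle\pi^*(a^*)\zeta,\varphi\rangle=\langle\pi^*(a^*)\zeta,\eta\rangle .$$
Since $\eta$ was arbitrary, $\zeta\in D^*(\rho)$ and $\rho^*(p)\zeta=i\zeta$. The symmetric operator $\rho(p)$ cannot have the eigenvalue $i$. So $\zeta\notin D(\rho)$, and $\rho$ is not self-adjoint. ∎

Thus finite generation does not suffice for Theorem 3. On the other hand, ampleness is not necessary. The algebra of trigonometric polynomials is not ample, since $a^*a=1$ for infinitely many linearly independent $a$. Yet all its representations are bounded, and so extend by continuity to self-adjoint ones. The obstruction in Proposition 10 depends on noncommutativity, and we leave the following question open. Does every representation of a finitely generated commutative \*-algebra have a self-adjoint extension?

## References

[Ag] J. Agler: "An abstract approach to model theory", in: *Surveys of some recent results in operator theory II*, Longman, Harlow 1988, 1–23

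[Ar] W. Arveson: "The noncommutative Choquet boundary", *J. Amer. Math. Soc.* **21** (2008) 1065–1084

[BCJ] C. Berg, J.P.R. Christensen, and C.U. Jensen: "A remark on the multidimensional moment problem", *Math. Ann.* **243** (1979) 163–169

[Bo] R.P. Boas: "The Stieltjes moment problem for functions of bounded variation", *Bull. Amer. Math. Soc.* **45** (1939) 399–404

[BY] H.J. Borchers and J. Yngvason: "On the algebra of field operators. The weak commutant and integral decompositions of states", *Commun. Math. Phys.* **42** (1975) 231–252

[DK] K.R. Davidson and M. Kennedy: "The Choquet boundary of an operator system", *Duke Math. J.* **164** (2015) 2989–3004

[Dix] J. Dixmier: *C\*-algebras*, North-Holland, Amsterdam 1977

[DM] M.A. Dritschel and S.A. McCullough: "Boundary representations for families of representations of operator algebras and spaces", *J. Operator Theory* **53** (2005) 159–167

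[FS] J. Friedrich and K. Schmüdgen: "$n$-positivity of unbounded \*-representations", *Math. Nachr.* **141** (1989) 233–250

[Ke] A.S. Kechris: *Classical descriptive set theory*, Springer, New York 1995

[Na] M.A. Naimark: "Self-adjoint extensions of the second kind of a symmetric operator", *Izv. Akad. Nauk SSSR Ser. Mat.* **4** (1940) 53–104

[Ne] E. Nelson: "Analytic vectors", *Ann. Math.* **70** (1959) 572–615

[Nu] A.E. Nussbaum: "Reduction theory for unbounded closed operators in Hilbert space", *Duke Math. J.* **31** (1964) 33–44

[Po1] R.T. Powers: "Self-adjoint algebras of unbounded operators", *Commun. Math. Phys.* **21** (1971) 85–124

[Po2] R.T. Powers: "Selfadjoint algebras of unbounded operators II", *Trans. Amer. Math. Soc.* **187** (1974) 261–293

[Sc1] K. Schmüdgen: "An example of a positive polynomial which is not a sum of squares of polynomials. A positive, but not strongly positive functional", *Math. Nachr.* **88** (1979) 385–390

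[Sc2] K. Schmüdgen: *Unbounded operator algebras and representation theory*, Birkhäuser, Basel 1990

[Wo] S.L. Woronowicz: "The quantum problem of moments I", *Rep. Math. Phys.* **1** (1970) 135–145
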